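\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Quad}{\overline{\mathfrak{Quad}}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pic}{Pic}

\begin{document}
\title[Class and irreducibility of maximal rank divisors]{The complete class and the irreducibility of the maximal rank divisors on $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kad\i k\"oyl\"u introduced a sequence of divisors on $\Mb_{g,n}$, consisting of the pointed curves whose canonical model lies on a quadric after projection from the marked points. He computed part of their classes and bounded the remaining boundary coefficients from below. We determine all coefficients, for every divisor in the sequence and for arbitrary positive multiplicities at the marked points. We then use the formula to prove that Kad\i k\"oyl\"u's divisors are irreducible and reduced.
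\end{abstract}
\maketitle

\section{Introduction}

The maximal rank theorem of Larson \cite{La} says that for a general curve $C$, embedded by a general linear series $|L|$, each of the maps
\[
\sym^kH^0(C,L)\to H^0(C,L^{\otimes k})
\]
is injective or surjective. The case $k=2$ had been treated earlier by Ballico and Fontanari \cite{BF}, by Jensen and Payne \cite{JP} with tropical methods, and by Liu, Osserman, Teixidor i Bigas and Zhang \cite{LOTZ} with chains of elliptic curves. When source and target have the same dimension, the curves violating maximal rank often form a divisor in moduli. The counterexamples to the slope conjecture of Farkas and Popa \cite{FP} and Farkas \cite{Fa} include divisors of this kind.

In this paper we study the pointed version of the construction, due to Kad\i k\"oyl\"u \cite{Ka1}. We fix an integer $t\geq0$ and put
\[
g=\tfrac12(t^2+5t+10),\qquad n=\tfrac12(t^2+3t+2),\qquad N=g-n=t+4,
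\]
so that $\binom{N+1}{2}=g+2N-3$. Let $\mathbf d=(d_1,\dots,d_r)$ be positive integers with sum $n$. For $[C,p_1,\dots,p_r]\in\M_{g,r}$ we write $P=\sum d_jp_j$. If $h^0(P)=1$, then
\begin{equation}\label{mult}
\phi:\sym^2H^0(K_C-P)\to H^0(2K_C-2P)
\end{equation}
is a map between spaces of equal dimension. We denote by $\Quad_{g,\mathbf d}$ the closure in $\Mb_{g,r}$ of the divisor of $\det\phi$, taken with its multiplicities. For $\mathbf d=(1,\dots,1)$ we write $\Quad_{g,n}$.

The main theorem of \cite{Ka1} gives the coefficients of $\lambda$, $\psi_j$, $\delta_{irr}$, $\delta_{0:S}$ and $\delta_{1:S}$ in the class of $\Quad_{g,n}$. For $2\leq i\leq g/2$ it states that the coefficient of $-\delta_{i:S}$ is at least $1$. The construction was extended to quadrics of bounded rank in \cite{Ka2}, by means of a formula of Farkas and Rim\'anyi \cite{FR}, and there too the higher boundary coefficients are only estimated. As far as we know, they have not been computed for any $t\geq1$.

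To state our formula, we set $\bar a=\min(N,\max(0,a))$ for $a\in\mathbb Z$. We list, with repetitions, the $\binom{N+1}2$ sums $x+y$, where $x\leq y$ belong to $\{0,1,\dots,N\}\setminus\{\bar a\}$. Each of the numbers $2,3,\dots,2N-2$ occurs, since it is the sum of each of two disjoint pairs from $\{0,\dots,N\}$. We delete one copy of each of them. Exactly $g$ entries remain, which we call
\[
m_1(a)\leq m_2(a)\leq\dots\leq m_g(a).
\]
In Section 2 we prove the following result, where $d_S=\sum_{j\in S}d_j$.

\begin{thm}\label{main}
For every $t\geq0$ and every $\mathbf d$,
\[
\Quad_{g,\mathbf d}=(8-t)\cdot\lambda+\sum_{j=1}^r b_{0:d_j}\cdot\psi_j-\delta_{irr}-\sum b_{i:d_S}\cdot\delta_{i:S}.
\]
The last sum contains each divisor $\Delta_{i:S}$ once, written with $0\leq i<g$, and
\begin{equation}\label{formula}
b_{i:s}=(t+5)\binom{|a|+1}{2}-a(2i+2a-3)+\sum_{h=1}^i m_h(a),\qquad a=i-s.
\end{equation}
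\end{thm}

For $i\leq1$ the formula gives $b_{0:s}=\frac s2(st+s+t-1)$, $b_{1:0}=t+4$ and $b_{1:s}=\frac12(s^2t+s^2-st+s+6)$ for $s\geq1$. These are the values found in \cite{Ka1}, which our proof does not use. For $t=0$ we obtain the pullback of the class $8\lambda-\delta_0-4\delta_1-6\delta_2$ of the trigonal divisor on $\Mb_5$. The first new case is $\Quad_{8,3}$, whose coefficients $b_{i:s}$ are as follows:
\[
\begin{array}{|c|c|c|c|c|}\hline
 & s=0&s=1&s=2&s=3\\ \hline
i=0&&&4&9\\
i=1&5&4&7&12\\
i=2&9&7&9&14\\
i=3&12&9&10&15\\
i=4&14&10&10&14\\ \hline
\end{array}
\]
For $i<s$, the proof in \cite{Ka1} yields a lower bound $\tilde b_{i:s}$ which is quadratic in $i$ and $s$. If moreover $i\leq(t+3)^2/4$, then \eqref{formula} reads $b_{i:s}=\tilde b_{i:s}+\sum_{h=1}^i\lceil2\sqrt h\,\rceil$.

A determinantal divisor may have several components, or multiple ones. In Section 3 we use the new coefficients $b_{4:1}$ and $b_{4:2}$ to rule this out when all $d_j$ equal $1$. We make no such claim for other multiplicities.

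\begin{thm}\label{irred}
For every $t\geq0$ the divisor $\Quad_{g,n}$ is irreducible and reduced.
\end{thm}

To prove Theorem \ref{main} we write down a local equation of the divisor near a chain of curves, and show that it does not vanish at suitable chains of nodal cubics. The bases we use are those of limit linear series \cite{EH1}. The filtration of $\sym^2$ by orders of vanishing at a node is the one used in \cite{Ka1} for $i=1$. Distributing products of sections along a chain goes back to \cite{JP} and \cite{LOTZ}, and the left-to-right procedure in Theorem \ref{chain} is modelled on the algorithm of Farkas, Jensen and Payne \cite{FJP}. Those papers prove that multiplication maps have maximal rank, whereas we need the exact order of vanishing of the determinant along every boundary divisor. For Theorem \ref{irred} we restrict to families of tails of small genus, as Eisenbud and Harris \cite{EH2} did to compute the Brill--Noether classes.

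We work over $\mathbb C$ and on the moduli stacks. For $g\geq3$ the classes $\lambda$, $\psi_j$ and the boundary classes form a basis of $\pic(\Mb_{g,r})$ by \cite{AC}. We use the standard formulas for their pullbacks under gluing and forgetful maps \cite[Chapter XVII]{ACG}. We write $x_+=\max(x,0)$.

\section{The computation of the class $\Quad_{g,\mathbf d}$}

Let $\pi$ be the universal curve over $\Mb_{g,r}$ and let $\LL=\omega_\pi(-P)$. A count of branch points shows that the locus $h^0(P)\geq2$ in $\M_{g,r}$ has dimension at most $2g-4+n+r$, hence codimension at least $N+1$. On its complement in $\M_{g,r}$ the maps \eqref{mult} form a map of vector bundles $\phi:\sym^2\pi_*\LL\to\pi_*\LL^2$.

\begin{lem}\label{virtual}
The determinant of $\phi$ is a rational section of the line bundle
\[
\det R\pi_*\LL^2\otimes(\det R\pi_*\LL)^{-(N+1)}
\]
on $\Mb_{g,r}$. This bundle has class $(8-t)\lambda+\sum b_{0:d_j}\psi_j-\delta$, where $\delta$ is the total boundary.
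\end{lem}
\begin{proof}
On the open set just described $R^1\pi_*\LL^2=0$, and $(R^1\pi_*\LL)^\vee=\pi_*\OO(P)$ is trivialized by the section $1$. This gives the first claim. The bundles $\det R\pi_*\omega_\pi$ and $\det R\pi_*\omega_\pi^2$ have classes $\lambda$ and $13\lambda-\delta$, by Mumford's formula \cite[Chapter XIII]{ACG}. Subtracting the marked points one at a time, we get
\[
c_1(R\pi_*\LL)=\lambda-\sum\binom{d_j+1}2\psi_j,\qquad c_1(R\pi_*\LL^2)=13\lambda-\delta-\sum d_j(2d_j+3)\psi_j.
\]
Since $b_{0:d}=(N+1)\binom{d+1}2-d(2d+3)$, the lemma follows.
\end{proof}

We must therefore show that $\det\phi$ has order $0$ along $\Delta_{irr}$ and order $b_{i:d_S}-1$ along $\Delta_{i:S}$.

For $a\in\mathbb Z$ and $1\leq u\leq N$ we put
\[
\ell_a(u)=\begin{cases}u-1&\text{if }u\leq a,\\ u&\text{if }u>a.\end{cases}
\]
Thus $\ell_a$ enumerates $\{0,\dots,N\}\setminus\{\bar a\}$. A \emph{monomial} is an unordered pair $\mu=\{u,v\}$ of indices, possibly equal, and its \emph{level} is $\ell_a(\mu)=\ell_a(u)+\ell_a(v)$. For $1\leq k\leq2N-2$ let
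\[
x_k(a)=\#\{\mu:\ell_a(\mu)\leq k\}-(k-1)=\#\{h:m_h(a)\leq k\}.
\]
For $2\leq k\leq 2N-2$ there are $x_k(a)-x_{k-1}(a)+1$ monomials of level $k$.

Let $X$ be a stable pointed curve which is a chain of irreducible curves $X_c$, indexed by consecutive integers, with $X_c\cap X_{c+1}=\{q_c\}$. Let $i_c$ and $s_c$ be the arithmetic genus and the degree of $P$ on the part of $X$ to the left of $q_c$. We set
\[
a_c=i_c-s_c,\qquad \ell_c=\ell_{a_c},\qquad e_c(u)=\ell_c(u)-a_c.
\]
Note that $e_c(u)$ is never zero. Let $\pi:\mathcal X\to(B,0)$ be a small versal deformation of $X$, given near $q_c$ by $\xi_c\eta_c=z_c$. Here $\xi_c$ and $\eta_c$ restrict to coordinates on $X_c$ and $X_{c+1}$, which we may prescribe to first order. The divisor of $z_c$ on $\mathcal X$ is the sum of a left part $Y_c^-$ and a right part $Y_c^+$.

For $h\in\{1,2\}$ and integers $e_c$, we regard a section $\sigma$ of $\LL^h(\sum e_cY_c^+)$ as a meromorphic $h$-differential. Its restriction to $X$ is described by the components
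\[
\sigma^{(c)}=\Big(\sigma\prod_{c'<c}z_{c'}^{e_{c'}}\Big)\Big|_{X_c}\in H^0\big(\omega_{X_c}^h((h-e_{c-1})q_{c-1}+(h+e_c)q_c-hP)\big),
\]
where a missing node is omitted at the ends of the chain. Conversely, such a collection defines a section on $X$ if the \emph{leading coefficients} agree at each $q_c$, that is, if
\[
\sigma^{(c)}=(\beta_c+O(\xi_c))\,\xi_c^{-e_c}\Big(\frac{d\xi_c}{\xi_c}\Big)^h,\qquad \sigma^{(c+1)}=(\beta_c+O(\eta_c))\,\eta_c^{e_c}\Big(-\frac{d\eta_c}{\eta_c}\Big)^h
\]
with the same constant $\beta_c$.

\begin{defn}
Let $\LL_u=\LL(\sum_c e_c(u)Y_c^+)$, and suppose that $h^1(X,\LL_u)\leq1$ for $1\leq u\leq N$. A \emph{frame} on such a curve $X$ consists of sections $\sigma_u\in H^0(X,\LL_u)$ whose components on the first curve of the chain are linearly independent differentials.
\end{defn}

Given a frame, we write $\sigma_\mu^{(c)}=\sigma_u^{(c)}\sigma_v^{(c)}$ for $\mu=\{u,v\}$. Given also an integer $k_c$ for each node $q_c$, we define a collection $\hat\sigma_\mu$ of quadratic differentials by
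\begin{equation}\label{hat}
\hat\sigma_\mu^{(c)}=\begin{cases}\sigma_\mu^{(c)}&\text{if $\ell_{c'}(\mu)\geq k_{c'}$ for all $c'<c$ and $\ell_{c'}(\mu)\leq k_{c'}$ for all $c'\geq c$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{local}
Suppose that $X$ has a frame, and let $(k_c)$ be a non-decreasing sequence of integers in $[2,2N-2]$ such that
\begin{equation}\label{threshold}
x_{k_c-1}(a_c)\leq i_c\leq x_{k_c}(a_c)
\end{equation}
at every node $q_c$. Then, in a local trivialization of the bundle of Lemma \ref{virtual},
\[
\det\phi=F\cdot\prod_cz_c^{\,b_{i_c:s_c}-1}
\]
with $F$ holomorphic on $B$. Moreover, $F(0)\neq0$ if and only if the $\hat\sigma_\mu$ are linearly independent.
\end{thm}
\begin{proof}
We first find generators of the two determinant bundles. We have $\chi(\LL_u|_X)=N-1$, so $h^0(X,\LL_u)\leq N$. On smooth fibres there are at least $N$ sections. Hence $\pi_*\LL_u$ and $R^1\pi_*\LL_u$ are locally free near $0$ and commute with base change. We extend $\sigma_u$ to a section of $\LL_u$ on $\mathcal X$.

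As $\LL_u\subseteq\LL_N$, all the $\sigma_u$ are sections of $\LL_N$. They are independent on the first component of $X$, so they form a basis of $\pi_*\LL_N$. The dual of $R^1\pi_*\LL_N$ is $\pi_*\OO(P-\sum e_c(N)Y_c^+)$. Its sections are constant on the general fibre, so it is generated by $\prod z_c^{e_c(N)_+}$. Therefore
\begin{equation}\label{gen}
\sigma_1\wedge\dots\wedge\sigma_N\cdot\prod_c z_c^{e_c(N)_+}\quad\text{generates}\quad\det R\pi_*\LL_N.
\end{equation}

Next let $f_c=k_c-2a_c$ and $\NN=\LL^2(\sum f_cY_c^+)$. The degree of $\NN$ on $X_c$ is $2p_a(X_c)+k_c-k_{c-1}$, where the missing values of $k$ at the left and right ends are $2$ and $2N-2$. So on each component $\NN$ is non-special and has no base point at the nodes $q_c$. It follows that $H^1(X,\NN)=0$ and that $\pi_*\NN$ is locally free of rank $\binom{N+1}2$. The products
\[
\sigma_u\sigma_v\prod_cz_c^{(\ell_c(\mu)-k_c)_+},\qquad\mu=\{u,v\},
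\]
are sections of $\NN$, and their restrictions to $X$ are the $\hat\sigma_\mu$. Let $F$ be their determinant in a basis of $\pi_*\NN$. Then $F(0)\neq0$ exactly when the $\hat\sigma_\mu$ are independent. By construction, $\det\phi$ equals $F$ times a unit times a product of powers of the $z_c$. We absorb the unit into $F$.

It remains to compute the exponent of $z_c$. We work at a general point of $\{z_c=0\}$ and drop the index $c$. Let $\mathscr F$ be a line bundle with Euler characteristic $\chi$ on the fibres of $Y^+$. Since $\OO(Y^+)$ has degree $-1$ on these fibres, the sequences
\[
0\to\mathscr F((j-1)Y^+)\to\mathscr F(jY^+)\to\mathscr F(jY^+)|_{Y^+}\to0
\]
show that, for any $e\in\mathbb Z$, a generator of $\det R\pi_*\mathscr F(eY^+)$ has order $\frac12e(e+1)-e\chi$ as a section of $\det R\pi_*\mathscr F$.

For $\mathscr F=\LL$ we have $\chi=N-a$. The number $e=e(N)$ equals $N-a$ if $a<N$, and $N-a-1$ otherwise. In both cases \eqref{gen} gives
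\[
\ord(\sigma_1\wedge\dots\wedge\sigma_N)=\tfrac12e(e+1)-e(N-a)-e_+=-\binom{|N-a|+1}2.
\]
For $\mathscr F=\LL^2$ we have $\chi=3(g-i)-1-2(n-s)=\binom{N+1}2-i-2a+2$. Thus the exponent of $z$ is
\begin{equation}\label{exponent}
\frac{f(f+1)}2-f\left(\binom{N+1}2-i-2a+2\right)-\sum_\mu(\ell(\mu)-k)_++(N+1)\binom{|N-a|+1}2.
\end{equation}
Now $\ell(\mu)-k=e(u)+e(v)-f$ and $\sum_ue(u)=\binom{|N-a|+1}2-\binom{|a|+1}2$. Hence
\[
\sum_\mu(\ell(\mu)-k)=(N+1)\left(\binom{|N-a|+1}2-\binom{|a|+1}2\right)-f\binom{N+1}2.
\]
By \eqref{threshold} we have $m_h(a)\leq k$ for $h\leq i$ and $m_h(a)\geq k$ for $h>i$. Hence
\[
\sum_\mu(k-\ell(\mu))_+=\binom{k-1}2+ki-\sum_{h=1}^im_h(a).
\]
The sum of the last two expressions is $\sum_\mu(\ell(\mu)-k)_+$. Finally, $f=k-2a$ gives
\[
\frac{f(f+1)}2+f(i+2a-2)=\binom{k-1}2-1+ki-a(2i+2a-3).
\]
Substituting in \eqref{exponent}, we obtain $b_{i:s}-1$.
\end{proof}

We now construct curves at which $F$ does not vanish. A \emph{distribution} is a decomposition $\{1,\dots,r\}=S_0\sqcup S_1\sqcup\dots\sqcup S_g$ with $|S_0|\neq1$, in which empty parts are allowed. A \emph{cubic chain} of this type is a curve $X$ built as follows. For $1\leq c\leq g$, the component $X_c$ is $\mathbb P^1$, with coordinate $w$ and with $0$ and $\infty$ identified. On it $q_{c-1}$ is the point $w=1$, $q_c$ is a point $w=\tau_c$, and the markings in $S_c$ are further distinct points $p_j\in\mathbb C^*$. If $S_0\neq\emptyset$, we attach at $q_0$ a smooth rational curve $X_0$ carrying the markings in $S_0$. Otherwise $q_0$ is only an auxiliary point, as $q_g$ always is. We put $y_c=\prod_{j\in S_c}p_j^{d_j}$. We always assume that $\tau_c$ is not a root of unity, and that $y_c\notin\tau_c^{\mathbb Z}$ if $S_c\neq\emptyset$.

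For all $0\leq c\leq g$ we have the numbers $a_c=c-d_{S_0}-\dots-d_{S_c}$, and we define $\ell_c$ and $e_c$ from them as before. Thus $a_0\leq0$ and $a_g=N$.

\begin{defn}
A distribution is \emph{admissible} if $\bar a_0\leq\bar a_1\leq\dots\leq\bar a_g$.
\end{defn}

For an admissible distribution we have $\ell_c(u)=\ell_{c-1}(u)$, with one exception. If $S_c=\emptyset$ and $1\leq a_c\leq N$, then the level of the index $v=a_c$ drops from $v$ to $v-1$. In this case we say that $v$ \emph{jumps} on $X_c$.

\begin{lem}\label{frames}
A cubic chain of admissible type has a frame such that, for $1\leq c\leq g$, the differential $\sigma_u^{(c)}$ has order exactly $e_{c-1}(u)-1$ at $q_{c-1}$ and $-e_c(u)-1$ at $q_c$. The frame on $X_c$ does not depend on the components to the right of $X_c$. If $u$ does not jump on $X_c$ and $e=e_c(u)$, the leading coefficients of $\sigma_u$ satisfy
\begin{equation}\label{ratio}
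\beta_c(u)=\beta_{c-1}(u)\cdot\kappa_1\kappa_2^{\,e}\cdot\rho_e(y_c,\tau_c),\qquad \rho_e(y,\tau)=\frac{y-\tau^e}{y-\tau^{e+1}},
\end{equation}
where $\kappa_1,\kappa_2\neq0$ are independent of $u$.
\end{lem}
\begin{proof}
If $X_0$ is present, let $\sigma_u^{(0)}$ be a differential which vanishes on $P|_{X_0}$ and whose only pole is at $q_0$, of order exactly $e_0(u)+1=u+d_{S_0}+1$. Otherwise we put $\beta_0(u)=1$. On $X_c$ we use the coordinates $w-1$ and $w-\tau_c$ at the two points $q_{c-1}$ and $q_c$.

If $u$ jumps on $X_c$, then $e_{c-1}(u)=1$ and $e_c(u)=-1$, and we take a multiple of $dw/w$. Otherwise $e_{c-1}(u)=e+1-d_{S_c}$, and we take a multiple of
\[
(w-1)^{e-d_{S_c}}(w-\tau_c)^{-e-1}(y_cw-\tau_c^{e+1})\prod_{j\in S_c}(w-p_j)^{d_j}\cdot\frac{dw}w.
\]
The function in front of $dw/w$ has value $y_c$ at both $0$ and $\infty$, so it descends to $X_c$. Its zero $\tau_c^{e+1}/y_c$ differs from $1$ and $\tau_c$. For $S_c=\emptyset$ this holds because $e$ and $e+1=e_{c-1}(u)$ are non-zero. The multiples are fixed from left to right by matching leading coefficients. Evaluating at $w=1$ and $w=\tau_c$ gives \eqref{ratio}.

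The zero divisor $Z_u$ of the section $\sigma_u$ of $\LL_u|_X$ consists of smooth points, and it meets every cubic except the one on which $u$ jumps. Now $H^0(\omega_X)=\bigoplus_{c\geq1} H^0(\omega_{X_c})$, and each summand is spanned by a form without zeros on $X_c$. Thus $h^1(X,\LL_u)=h^0(\omega_X(-Z_u))\leq1$. On the first component the $\sigma_u$ have distinct orders at $q_0$, so they are independent.
\end{proof}

\begin{lem}\label{functions}
Fix an integer $f$ and consider the products $\rho_e\rho_{e'}$, indexed by unordered pairs of integers with $e+e'=f$.
\begin{enumerate}
\item They are linearly independent in $\mathbb C(y,\tau)$.
\item For $y=1$, those with $e,e'\geq1$ are linearly independent in $\mathbb C(\tau)$, and so are those with $e,e'\leq-2$.
\end{enumerate}
\end{lem}
\begin{proof}
None of these products is zero, so a non-trivial relation has at least two terms. Among them we choose the one for which $|e-e'|$ is largest. Then $|e-e'|\geq2$.

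In case (1), let $e'>e$. The chosen term is the only one with a pole along $y=\tau^{e'+1}$.

In case (2), let $|e'|>|e|$ and $d=|e'+1|$. Then $d$ divides neither $e$ nor $e'$, and every other index $e''$ in the relation satisfies $0<|e''+1|<d$. So the chosen term is the only one with a pole at a primitive $d$-th root of unity.
\end{proof}

\begin{thm}\label{chain}
For every admissible distribution there are a cubic chain $X$ of that type and a sequence $(k_c)$ as in Theorem \ref{local} such that the $\hat\sigma_\mu$ are linearly independent.
\end{thm}
\begin{proof}
We put $k_0=2$ and choose $k_c\geq k_{c-1}$ and $X_c$ successively for $c=1,\dots,g$, using the frame of Lemma \ref{frames}. Consider the following equation for a vector $\gamma=(\gamma_\mu)$:
\begin{equation}\tag{$\ast_c$}
\sum_{\ell_{c-1}(\mu)\geq k_{c-1},\ \ell_c(\mu)\leq k_c}\gamma_\mu\,\sigma_\mu^{(c)}=0.
\end{equation}
Let $R_0=0$. For $c\geq1$ let $R_c$ be the space of vectors supported on $\{\mu:\ell_c(\mu)\leq k_c\}$ which satisfy $(\ast_1),\dots,(\ast_c)$. We shall arrange that
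\begin{itemize}
\item[(A)] $\dim R_c=x_{k_c}(a_c)-c$;
\item[(B)] each non-zero $\gamma\in R_c$ has a non-zero entry $\gamma_\mu$ with $\ell_c(\mu)=k_c$.
\end{itemize}
Both hold for $c=0$. Write $\beta_c(\mu)=\beta_c(u)\beta_c(v)\neq0$. The leading coefficient of $(\ast_c)$ at $q_c$ gives
\begin{equation}\label{hyperplane}
\sum_{\ell_c(\mu)=k_c}\gamma_\mu\beta_c(\mu)=0\qquad\text{for }\gamma\in R_c.
\end{equation}
So in (B) there are at least two such entries, and $\dim R_c\leq x_{k_c}(a_c)-x_{k_c-1}(a_c)$. In particular, (A) and (B) imply \eqref{threshold}.

\emph{The choice of $k_c$.} Assume (A) and (B) for $c-1$. Let $k=k_c$ be the least integer in $[k_{c-1},2N-2]$ with $x_k(a_{c-1})\geq c$, or $2N-2$ if there is none. Let $G=\{\mu:\ell_{c-1}(\mu)=k\}$. If $k=k_{c-1}$, we put $R'=R_{c-1}$. If $k>k_{c-1}$, we put
\[
R'=\Big\{\gamma\in\mathbb C^G:\sum\gamma_\mu\beta_{c-1}(\mu)=0\Big\}.
\]
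In the second case $x_{k'}(a_{c-1})=c-1$ for $k_{c-1}\leq k'<k$. Thus $R_{c-1}=0$, and each value of $\ell_{c-1}$ strictly between $k_{c-1}$ and $k$ is taken by a single monomial. In both cases
\begin{equation}\label{dimR}
\dim R'=x_k(a_{c-1})-c+1,
\end{equation}
and a non-zero vector of $R'$ has at least two non-zero entries in $G$. The space $R'$ does not depend on $X_c$.

Call $\mu$ \emph{entering} if $\ell_{c-1}(\mu)>k\geq\ell_c(\mu)$, and let $J$ be the set of entering monomials. An entering monomial contains an index $v$ which jumps on $X_c$. For $u\neq v$, the monomial $\{u,v\}$ enters if and only if $\ell_c(u)=k+1-v$, and here $\ell_c(u)$ runs through $\{0,\dots,N\}\setminus\{v-1,v\}$. The monomial $\{v,v\}$ enters if and only if $k+1-v\in\{v-1,v\}$. Hence $|J|\leq1$, and
\begin{equation}\label{entering}
|J|=1\iff\text{an index $v$ jumps on $X_c$ and }0\leq k+1-v\leq N.
\end{equation}
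Also $x_k(a_c)=x_k(a_{c-1})+|J|$.

For $\mu\in G\cup J$, the differential $\sigma_\mu^{(c)}$ is a section of
\[
\omega_{X_c}^2\big((2-k+2a_{c-1})q_{c-1}+(2+k-2a_c)q_c-2P\big).
\]
This bundle has degree $2$, so its sections vanishing at $q_{c-1}$ form a line $\Lambda$. We obtain a map
\[
\theta:R'\oplus\mathbb C^J\to\Lambda,\qquad\gamma\mapsto\sum_{\mu\in G\cup J}\gamma_\mu\sigma_\mu^{(c)}.
\]
We claim that $R_c=\ker\theta$. For $k=k_{c-1}$ this is the definition of $R_c$. Let $k>k_{c-1}$ and $\gamma\in R_c$. If $c\geq2$, the entries with $\ell_{c-1}(\mu)\leq k_{c-1}$ vanish, because $R_{c-1}=0$. Comparing orders at $q_{c-1}$ in $(\ast_c)$, we see that the remaining entries with $\ell_{c-1}(\mu)<k$ vanish as well, and that $\gamma|_G\in R'$. If $c=1$, then $k=4$ and the levels $2$ and $3$ contain one monomial each, so the same comparison applies. This proves the claim.

\emph{The choice of $X_c$.} We show that $\theta$ is surjective for a suitable $X_c$. If $J\neq\emptyset$, any $X_c$ will do, since the entering monomial spans $\Lambda$. Assume $J=\emptyset$.

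We first check that $R'\neq0$. Otherwise $k=2N-2$ and $x_k(a_{c-1})=c-1$. The number $g-x_{2N-2}(a)$ counts the monomials of level greater than $2N-2$, so it equals $\min(2,(N-a)_+)$. Hence
\[
g-c+1=\min\big(2,(N-a_{c-1})_+\big),\quad\text{while}\quad N-a_{c-1}=g-c+1-\sum_{c'\geq c}d_{S_{c'}}.
\]
This forces $S_c=\emptyset$ and $a_c\in\{N-1,N\}$. Then $J\neq\emptyset$ by \eqref{entering}, a contradiction.

Fix $0\neq\gamma\in R'$ and let $f=k-2a_c$. Let $G'\subseteq G$ consist of the monomials containing no jumping index. As $|G\setminus G'|\leq1$, the vector $\gamma$ has a non-zero entry in $G'$. By \eqref{ratio}, the leading coefficient of $\theta(\gamma)$ at $q_c$ is
\begin{equation}\label{lead}
\kappa_1^2\kappa_2^f\sum_{\mu=\{u,u'\}\in G'}\gamma_\mu\beta_{c-1}(\mu)\,\rho_{e_c(u)}(y_c,\tau_c)\,\rho_{e_c(u')}(y_c,\tau_c),
\end{equation}
and $e_c(u)+e_c(u')=f$ in every term. If $S_c\neq\emptyset$, then \eqref{lead} is non-zero for very general $X_c$, by Lemma \ref{functions}(1).

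If $S_c=\emptyset$, then $y_c=1$. To apply Lemma \ref{functions}(2), we check that the numbers $e_c(u)$ in \eqref{lead} are all $\geq1$ or all $\leq-2$. This is clear if $a_c\leq0$ or $a_c>N$. Otherwise $v=a_c$ jumps, and these numbers lie in $[-v,N-v]\setminus\{-1,0\}$. Since $J=\emptyset$, \eqref{entering} gives $f\geq N-v$ or $f\leq-v-2$. In the first case both summands of $f$ are $\geq1$, and in the second both are $\leq-2$. So again \eqref{lead} is non-zero for very general $\tau_c$.

Thus $\theta$ is surjective, and $\dim R_c=\dim R'+|J|-1$. By \eqref{dimR} this is (A). A non-zero element of $\ker\theta$ has a non-zero component in $R'$, hence a non-zero entry in $G'$. This is (B).

\emph{The end of the chain.} Since $x_k(N)\leq g$ for all $k$, property (A) gives $R_g=0$ and $x_{k_g}(N)=g$. So each value of $\ell_g$ greater than $k_g$ is taken by a single monomial. Suppose that $\sum\gamma_\mu\hat\sigma_\mu=0$. The difference $\ell_c(\mu)-k_c$ is non-increasing in $c$. By \eqref{hat}, the relation therefore restricts to $(\ast_c)$ on $X_c$ for $1\leq c<g$. On $X_g$ it restricts to $(\ast_g)$ with the monomials satisfying $\ell_g(\mu)>k_g$ added. These have distinct orders at $q_g$, smaller than the orders of all other terms, so their coefficients vanish. Hence $\gamma\in R_g=0$.
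\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{local} and \ref{chain}, each admissible distribution yields a cubic chain near which $\det\phi$ is a unit times $\prod z_c^{b_{i_c:s_c}-1}$. In particular $\det\phi\neq0$. Its order along $\Delta_{irr}$ is zero, since cubic chains lie in $\Delta_{irr}$.

For $1\leq i<g$ and any $S$, take $S_1=S$ and $S_g=S^c$. For $i=0$ and $|S|\geq2$, take $S_0=S$ and $S_g=S^c$. In both cases $a_c=c-d_S$ for $1\leq c<g$, so the distribution is admissible, and the node $q_i$ is of type $\Delta_{i:S}$. Hence $\det\phi$ has order $b_{i:d_S}-1$ along $\Delta_{i:S}$. We conclude by Lemma \ref{virtual}.
\end{proof}

The same local description gives the following.

\begin{cor}\label{strata}
A closed boundary stratum which contains the cubic chains of some admissible type is not contained in $\Quad_{g,\mathbf d}$.\qed
\end{cor}

\section{Irreducibility of $\Quad_{g,n}$}

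In this section $\mathbf d=(1,\dots,1)$ and $D=\Quad_{g,n}$. We restrict $D$ to families of tails of genus $4$, where it can be described completely.

For $s=0,1,2$ let $\Theta_s\subseteq\M_{4,s+1}$ be the divisor of curves $[C,p_1,\dots,p_s,q]$ with $h^0(p_1+\dots+p_s+(4-s)q)\geq2$. By Logan's formula \cite{Lo} (see also \cite{Mu}), its closure has class
\begin{equation}\label{logan}
\overline\Theta_s=-\lambda+\sum_{j=1}^s\psi_j+\binom{5-s}2\psi_q-\sum_{i,\ T\subseteq\{1,\dots,s\}}\binom{\big|i-|T|\big|+1}2\delta_{i:T}.
\end{equation}
Let $\mathfrak R\subseteq\M_{4,1}$ be the closure of the locus of non-hyperelliptic $[C,q]$ such that $2q$ is contained in a divisor of a $g^1_3$. Let $\mathfrak T\subseteq\M_{4,2}$ be defined in the same way, with $p_1+p_2$ in place of $2q$. We keep these names for pullbacks under forgetful maps.

\begin{lem}\label{genus4}
The divisors $\Theta_0,\Theta_1,\Theta_2,\mathfrak R$ and $\mathfrak T$ are irreducible. On the moduli spaces of smooth curves,
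\[
\mathfrak R=8\lambda+4\psi_q,\qquad\mathfrak T=8\lambda+\psi_1+\psi_2.
\]
\end{lem}
\begin{proof}
We may discard the hyperelliptic locus, which has codimension $2$. Then none of the five divisors contains a fibre over $\M_4$, so all their components dominate $\M_4$. A general $C$ has bidegree $(3,3)$ on a smooth quadric $Q$, and its two trigonal pencils are simply ramified.

The conditions defining $\mathfrak R$ and $\mathfrak T$ say that $2q$, respectively $p_1+p_2$, lies on a line of $Q$. The condition defining $\Theta_s$ says that $p_1+\dots+p_s+(4-s)q$ lies on a plane section of $Q$. The singular plane sections which cut on $C$ a point of multiplicity at least $4-s$ form a family of dimension $s-1$, empty for $s=0$. So at a general point of any component of $\Theta_s$ the section is a smooth conic. The group $\operatorname{Aut}(Q)$ acts transitively on lines, and on smooth conics, with at most three ordered distinct points on them. Hence each of the five divisors is dominated by an open subset of a linear subsystem of $|\OO_Q(3,3)|$, and is irreducible.

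The equation of the quadric containing the canonical curve spans a line bundle of class $5\lambda-13\lambda=-8\lambda$. Evaluating its polar form at $(p_1,p_2)$ gives a section of class $8\lambda+\psi_1+\psi_2$ with zero set $\mathfrak T$. This class is primitive, so the zero is simple. Restricting the equation to the tangent line at $q$ gives an element of $\sym^2(K_C^2|_q)$. We get a section of class $8\lambda+4\psi_q$ with zero set $\mathfrak R$. It has degree $24$ on $C$, and a general $C$ has $24$ distinct ramification points for its two pencils. So this zero is simple too.
\end{proof}

For $S\subseteq\{1,\dots,n\}$ let
\[
\nu_S:\Mb_{4,S\cup\{q\}}\to\Mb_{g,n}
\]
be the map which attaches at $q$ a fixed general curve $C'$ of genus $g-4$, carrying the markings in $S^c$.

\begin{thm}\label{tails}
On $\M_{4,S\cup\{q\}}$ we have the equalities of divisors
\[
\nu_S^*D=\begin{cases}\mathfrak R+t\cdot\Theta_1&\text{if }|S|=1,\\ \mathfrak T+\Theta_0+(t-1)\cdot\Theta_2&\text{if }|S|=2\text{ and }t\geq1.\end{cases}
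\]
\end{thm}
\begin{proof}
Let $S=\{1,\dots,s\}$, $a=4-s$ and $k=3+s$. The levels at most $k$ are $0,1,2,2,3,4,4$ for $s=1$, and $0,1,2,3,4,4,5,5$ for $s=2$. Thus $x_k(a)=4$, and \eqref{threshold} holds. Formula \eqref{formula} gives
\[
b_{4:1}=6t+4,\qquad b_{4:2}=3t+7.
\]

Let $X=C\cup_qC'$, where the pointed curve $C$ is not in $\Theta_s$. Then
\[
h^0(C,P|_C+aq)=h^0(C',P|_{C'}+(N-a)q)=1.
\]
The numbers $e=e(u)$ run through $-a,\dots,-1,1,\dots,N-a$. By Riemann--Roch, for each of them there are differentials on $C$ and $C'$ which are regular away from $q$, vanish on $P$, and have order exactly $-e-1$, respectively $e-1$, at $q$. The bundle $\omega_X\otimes\LL_u^{-1}$ restricts to $\OO_C(P-eq)$ and $\OO_{C'}(P+eq)$. One of these has no sections and the other has one, so $h^1(X,\LL_u)\leq1$. After rescaling the differentials on $C$, we obtain a frame.

By Theorem \ref{main}, the function $F$ of Theorem \ref{local} is a local equation of $D$. The $\hat\sigma_\mu$ of level greater than $k$ vanish on $C$. They are independent on $C'$, because $X\notin D$ when $C$ is general. We keep the same differentials on $C'$ as $C$ varies. It follows that $X$ can lie in $D$ only if the products $\sigma_\mu$ of level at most $k$ are dependent on $C$. Suppose that they are, and that $C$ is not hyperelliptic. We write $\zeta_\ell$ for the differential on $C$ in the frame whose index has level $\ell$. It has order $a-\ell-1$ at $q$.

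Let $s=1$. The relation involves only $\zeta_0,\zeta_1,\zeta_2,\zeta_4$, which form a basis of $H^0(L)$ for $L=K_C-p_1+2q$. It defines a quadric of rank $3$ or $4$ containing the image of $C$ in $\mathbb P^3$. Its rulings give pencils $A$ and $A'$, possibly equal, with $L-A-A'$ effective. As $\deg L=7$, one of them, say $A$, is a $g^1_3$. Since $h^0(L-A)\geq2$, Riemann--Roch shows that $A+p_1-2q$ is effective. By Clifford's theorem $p_1$ is a base point of $|A+p_1|$. Thus $A-2q$ is effective, and $[C,q]\in\mathfrak R$.

Let $s=2$. The relation has the form $\zeta_0\zeta=\zeta_1\zeta'$, with
\[
0\neq\zeta\in\langle\zeta_0,\zeta_1,\zeta_3,\zeta_4,\zeta_5\rangle,\qquad0\neq\zeta'\in\langle\zeta_1,\zeta_3,\zeta_4\rangle.
\]
Here $\zeta_0,\zeta_1$ span the pencil $|K_C-p_1-p_2|$. If it has a base point, then $[C,p_1,p_2]\in\mathfrak T$. If not, then $\zeta'/\zeta_0=\zeta/\zeta_1$ is a non-constant section of $\OO_C(4q)$, and $[C,q]\in\Theta_0$.

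So $\nu_S^*D$ is supported on the prime divisors named in the statement. Its class is $(8-t)\lambda+t\sum_{j\in S}\psi_j+b_{4:s}\psi_q$. By \eqref{logan} and Lemma \ref{genus4}, the classes of those prime divisors are linearly independent, and the stated combinations have this class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
Let $Z$ be an irreducible component of $D$, and write its class as
\[
Z=\alpha_0\lambda+\sum_{j=1}^n\alpha_j\psi_j-\epsilon_{irr}\delta_{irr}-\sum\epsilon_{i:S}\delta_{i:S}.
\]
The divisor $\nu_S^*Z$ is effective and bounded above by $\nu_S^*D$. Each of $\mathfrak T,\Theta_0,\Theta_2$ has equal coefficients of $\psi_1$ and $\psi_2$. By Theorem \ref{tails}, the numbers $\alpha_1,\dots,\alpha_n$ therefore have a common value $\alpha$. (For $t=0$ we have $n=1$ and there is nothing to check.)

Now take $|S|=1$. Exactly one component of $D$ has $\mathfrak R$ in its pullback, and it has multiplicity one in $D$. Suppose that $Z$ is another component. Then $\nu_S^*Z=\alpha\Theta_1$ on $\M_{4,2}$, so that
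\[
\alpha_0=-\alpha,\qquad0\leq\alpha\leq t.
\]

We claim that $\alpha=0$, and may assume $t\geq1$. We shall use the following strata of chains of three curves, described by the genus and the markings of each component:
\begin{enumerate}
\item[(i)] $(1,T),\ (3,S\setminus T),\ (g-4,S^c)$, where $|S|=2$ and $\emptyset\neq T\subseteq S$;
\item[(ii)] $(i,S),\ (1,T),\ (g-i-1,(S\cup T)^c)$, where $|S|=i\geq1$, $T\subseteq S^c$ and $|T|\in\{1,2\}$;
\item[(iii)] $(i,S),\ (g-i-1,(S\cup T)^c),\ (1,T)$, with $S$ and $T$ as in (ii).
\end{enumerate}
Each contains the cubic chains of a type in which one cubic carries $T$ and every other cubic has at most one marking. The sequence $(a_c)$ can decrease only at the cubic carrying $T$. It then passes from $0$ to $-1$ in (i) and (ii), and from $N+1$ to $N$ in (iii). So the type is admissible, and by Corollary \ref{strata} none of these strata lies in $Z$.

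Let $|S|=2$. On $\M_{4,3}$ we have $\nu_S^*Z=x\mathfrak T+y\Theta_0+z\Theta_2$ with $x,y\in\{0,1\}$. Then $9x-y=\alpha_0+\alpha=0$, so $x=y=0$ and $z=\alpha$. On $\Mb_{4,3}$ the difference $\nu_S^*Z-\alpha\overline\Theta_2$ is thus supported on the boundary. By (i) it does not involve $\Delta_{1:T}$ for $\emptyset\neq T\subseteq S$. Comparing with \eqref{logan}, we obtain the case $i=1$ of the statement
\begin{equation}\label{induction}
\epsilon_{i:S}=0\ \text{ if }|S|=i,\qquad\epsilon_{i:S}=\alpha\ \text{ if }|S|=i+1.
\end{equation}

We prove \eqref{induction} for $1\leq i\leq n$ by induction. Assume it for some $i<n$ and let $|S|=i$. Let
\[
\nu:\Mb_{g-i,S^c\cup\{q\}}\to\Mb_{g,n}
\]
attach at $q$ a general curve of genus $i$ carrying the markings in $S$. Let $\varpi$ be the map forgetting $q$. The effective divisor $\nu^*Z$ has $\psi_q$-coefficient $\epsilon_{i:S}=0$. Its degree on a general fibre of $\varpi$ is therefore $\sum_{j\in S^c}(\alpha-\epsilon_{i:S\cup\{j\}})=0$. Hence $\nu^*Z$ is the sum of a boundary divisor and the pullback under $\varpi$ of a divisor without boundary components.

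Let $T\subseteq S^c$ with $|T|\in\{1,2\}$. By (ii) and (iii), the boundary part involves neither $\Delta_{1:T\cup\{q\}}$ nor $\Delta_{1:T}$. The classes of these two divisors have equal coefficients in any pullback under $\varpi$. It follows that $\epsilon_{i+1:S\cup T}=\epsilon_{1:T}$, which is \eqref{induction} for $i+1$.

Finally take $i=n$ and $S=\{1,\dots,n\}$. Then $\nu^*Z$ restricts to an effective divisor of class $-\alpha\lambda$ on $\M_{N,1}$. As $N\geq3$, the boundary of the Satake compactification of $\M_N$ has codimension at least $2$. So through a general point of $\M_{N,1}$ there passes a complete curve on which $\lambda$ has positive degree. This gives $\alpha\leq0$ and proves the claim.

Thus $Z\cap\M_{g,n}$ has trivial class, and it is the zero divisor of a regular function $H$ on $\M_{g,n}$. We restrict $H$ to the complement of the diagonals in $C^n$, for a smooth curve $C$. Suppose that its largest pole order along a diagonal is $m>0$, attained along $p_1=p_2$. Then $H$ gives a section of $\OO(m\sum_{j<l}\Delta_{jl})$ which is non-zero on a general curve $\{(p,p,p_3,\dots,p_n):p\in C\}$. But the degree of this bundle on that curve is $m(2n-2g-2)<0$. Hence $H$ is constant on the fibres over $\M_g$. Regular functions on $\M_g$ are constant, again by the Satake compactification. So $Z$ does not meet $\M_{g,n}$, which contradicts the definition of $D$.
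\end{proof}

\end{document}
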